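\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{ladder}{The Ladder Process}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\langle #1 \rangle}

\begin{document}

\title[A short proof for graph bootstrap percolation]{A short proof of the Balogh--Bollob\'as--Morris theorem on graph bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $K_r$-bootstrap process, an edge of $K_n$ becomes infected as soon as all the other edges of some $r$-clique containing it are infected. Balogh, Bollob\'as and Morris determined, up to a poly-logarithmic factor, the density at which a random set of edges infects the whole of $K_n$. We give a short, self-contained proof of their theorem. The upper bound comes from building one very long chain of cliques greedily. The lower bound comes from partitioning the initial graph into as few small dense pieces as possible, and uses neither witness sets nor any analysis of the order in which edges are infected.
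\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bootstrap processes are cellular automata in which an infection spreads by a local rule and never recedes; their study in statistical physics goes back to Chalupa, Leath and Reich~\cite{CLR}. This paper concerns a process of this kind on the edges of the complete graph, which Bollob\'as~\cite{Bol} defined in 1968 in his work on weak saturation. Our purpose is to give a short proof of the basic theorem about its behaviour from a random start.

Fix a graph $H$, and regard the edges of a graph $G \subset K_n$ as infected. Whenever a copy of $H$ in $K_n$ has exactly one uninfected edge, that edge becomes infected too. We write $\cl{G}_H$ for the graph of edges that are eventually infected, and say that $G$ \emph{percolates} if $\cl{G}_H = K_n$. A graph is \emph{closed} if no copy of $H$ has exactly one edge outside it, so $\cl{G}_H$ is the smallest closed graph containing $G$. The \emph{critical probability} is
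$$p_c(n,H) \,:=\, \inf\Big\{ p \,:\, \Pr\big( \cl{G_{n,p}}_H = K_n \big) \ge 1/2 \Big\},$$
where $G_{n,p}$ contains each edge of $K_n$ independently with probability $p$.

For $H = K_3$, percolation is the same as connectivity. For larger cliques the relevant exponent is
$$\lambda \,=\, \lambda(r) \,:=\, \frac{\binom{r}{2} - 2}{r-2} \,=\, \frac{r+1}{2} - \frac{1}{r-2};$$
note that $\lambda \ge r/2 \ge 2$ when $r \ge 4$. We shall prove the following theorem of Balogh, Bollob\'as and Morris~\cite[Theorem~1]{BBM}.

\begin{thm}\label{thm:main}
Let $r \ge 4$. There is a constant $c = c(r) > 0$ such that, for all large $n$,
$$\frac{n^{-1/\lambda}}{c \log n} \,\le\, p_c(n,K_r) \,\le\, n^{-1/\lambda} \log n.$$
\end{thm}

Much more precise results are now available, with much longer proofs. Work of Angel and Kolesnik~\cite{AK18,AK21,Kol} shows that $p_c(n,K_4) \sim (3n\log n)^{-1/2}$. For $r \ge 5$, Bartha and Kolesnik~\cite{BK} proved that $p_c(n,K_r) = O(n^{-1/\lambda})$, and Bartha, Kolesnik, Kronenberg and Peled~\cite{BKKP} found the sharp threshold. Kolesnik, Makai, Nenadov, P\'erez-Gim\'enez, Pra{\l}at and Zhukovskii~\cite{KMN} have characterized the exponent of $p_c(n,H)$ for every $H$. Our contribution is only to the proof, so let us describe how it differs from these.

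The upper bounds in~\cite{BBM,BK,BKKP} apply the second moment method to chains (`ladders') or trees of cliques of roughly logarithmic size, and their main task is to control the ways in which two such graphs can overlap. The more general argument of~\cite{KMN} embeds an unfolded graph by a sequence of small extensions. We use the ladders of~\cite{BBM}, and build them backwards from the target edge, as in the informal explanation given by Fabian, Morris and Szab\'o~\cite[Section~2.2]{FMS}. However, we do not count them. We construct a \emph{single} ladder greedily, and make it so long that one of its rungs is bound to be infected by sprinkling. No overlaps between ladders arise, and the failure probability is small enough for a union bound over all edges.

The lower bounds in~\cite{BBM,BK,BKKP,KMN} all follow the infection through time, attaching to each infected edge a `witness set' $W$ that is responsible for it. For cliques, they rest on the inequality $e(W) \ge \lambda(v(W) - 2) + 1$. This was proved in~\cite{BBM} by a delicate induction along an auxiliary process, the Red Edge Algorithm. The simplest treatment known to us is that of Bartha and Kolesnik~\cite[Lemma~12]{BK}, who apply a shorter induction to each component of that algorithm. (They also record Peled's remark that the inequality can be obtained from Kalai's work on rigidity~\cite{Kal}.) We keep the edge count from their induction step, which appears below as Lemma~\ref{lem:merge}. The two algorithms, the components and the induction are all replaced by one extremal choice, which exhibits a sparse closed graph containing $G_{n,p}$.

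Section~\ref{sec:upper} contains the upper bound and Section~\ref{sec:lower} the lower bound, each in a slightly stronger form than Theorem~\ref{thm:main} requires. Section~\ref{sec:other} comments on other graphs $H$. Besides the inequalities of Markov and Chebyshev, we quote only Chernoff's bound: a binomial random variable with mean $\mu$ is at most $\mu/2$ with probability at most $\exp(-\mu/8)$ (see~\cite[Theorem~2.1]{JLR}). Throughout, $r \ge 4$ is fixed, $n$ is large, and logarithms are natural.

\section{An upper bound from one long ladder}\label{sec:upper}

The aim of this section is the following proposition.

\begin{prop}\label{prop:upper}
Let $p^\lambda n = 100 r^2 \log n$. Then $G_{n,2p}$ percolates in the $K_r$-process with high probability.
\end{prop}

The infection will reach each edge along a structure of the following kind.

\begin{defn}
A \emph{ladder} of length $T$ in a graph $G \subset K_n$ is a sequence $(e_0,\ldots,e_T)$ of disjoint pairs of vertices, called \emph{rungs}, such that for each $0 \le t < T$ some $r$-clique of $K_n$ contains $e_t$ and $e_{t+1}$ and has all its other edges in $G$.
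\end{defn}

If $e_{t+1}$ is infected then so is $e_t$, and hence infecting any one rung infects $e_0$. We shall find a ladder of length about $3p^{-1}\log n$ starting at any given pair. Each new rung costs about $p^2 n$ vertices, which we then discard, so in total we use only $O(pn\log n) = o(n)$ vertices.

Let $J$ denote $K_{r-2}$ minus an edge. (If $r = 4$, this is a pair of isolated vertices.) To add a rung after $e_t$, it is enough to find a copy of $J$ among the common neighbours of the two ends of $e_t$. For this we need a special case of the theorem of Erd\H{o}s and R\'enyi~\cite{ER} on small subgraphs, whose standard proof we include.

\begin{lemma}\label{lem:J}
If $0 < p \le 1$ and $s \ge 4r^2 p^{2-\lambda}$, then $G_{s,p}$ contains a copy of $J$ with probability at least $2/3$.
\end{lemma}

\begin{proof}
Any $j$ vertices of $J$ span at most $(\lambda - 2)j$ edges. Indeed, $e(J) = (\lambda - 2)(r-2)$, and if $j \le r - 3$ then $\binom{j}{2} \le \frac{r-4}{2} \cdot j \le (\lambda - 2)j$. Fix one copy of $J$ on each $(r-2)$-subset of $[s]$, and let $X$ count those which appear in $G_{s,p}$. The proportion of ordered pairs of these copies with exactly $j$ common vertices is at most $\binom{r}{j}(r/s)^j \le (r^2/s)^j$. Disjoint copies appear independently, so Chebyshev's inequality gives
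$$\Pr(X = 0) \,\le\, \frac{\Var(X)}{\Ex(X)^2} \,\le\, \sum_{j = 1}^{r-2} \Big( \frac{r^2}{s} \Big)^j p^{-(\lambda - 2)j} \,\le\, \sum_{j \ge 1} 4^{-j} \,=\, \frac{1}{3},$$
as claimed.
\end{proof}

Now let $p$ be as in Proposition~\ref{prop:upper}, and set
$$s = \big\lceil 4r^2 p^{2-\lambda} \big\rceil, \qquad k = \lceil 4 \log n \rceil \qquad \text{and} \qquad T = \big\lceil 3p^{-1} \log n \big\rceil.$$
Since $\lambda \ge 2$, we have $p \ge n^{-1/2}$ and $ks \le 25 r^2 p^{2-\lambda} \log n = p^2 n/4$. In particular, $T \le n$ and $ksT = O(pn\log n) = o(n)$.

\begin{lemma}\label{lem:ladder}
Let $e_0 \in E(K_n)$. With probability at least $1 - 2n^{-3}$, there is a ladder of length $T$ in $G_{n,p}$ starting at $e_0$.
\end{lemma}

\begin{proof}
We reveal $G_{n,p}$ gradually, in the following way.

\begin{ladder}
Set $U_0 = [n] \setminus e_0$, and do the following for $t = 0,\ldots,T-1$.
\begin{enumerate}
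\item[1.] Reveal the pairs between $e_t$ and $U_t$. Let $S_t$ consist of the first $ks$ vertices of $U_t$ that are adjacent to both ends of $e_t$. If there are too few, the process fails.
\item[2.] Reveal the pairs inside $S_t$. Choose a copy of $J$ in $S_t$, not necessarily induced, and let $e_{t+1}$ be the pair that it omits. If there is no copy, the process fails.
\item[3.] Set $U_{t+1} = U_t \setminus S_t$.
\end{enumerate}
\end{ladder}

If the process does not fail then $(e_0,\ldots,e_T)$ is a ladder. Observe that at the start of round $t$, no pair inside $e_t \cup U_t$ has been revealed, except possibly $e_t$ itself. This property passes from one round to the next, because every pair revealed in round $t$ meets $e_t$ or lies inside $S_t$, and the only such pair inside $e_{t+1} \cup U_{t+1}$ is $e_{t+1}$. Thus, whatever has happened before, Steps~1 and~2 each examine fresh independent pairs.

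We always have $|U_t| \ge n - 2 - ksT \ge n/2$. So the number of common neighbours in Step~1 is binomial with mean at least $p^2 n/2 \ge 2ks$, and by Chernoff's bound this step fails with probability at most $\exp(-p^2 n/16) \le n^{-4}$. For Step~2, split $S_t$ into $k$ sets of size $s$ and apply Lemma~\ref{lem:J} to each; the step fails with probability at most $3^{-k} \le n^{-4}$. Hence the process fails with probability at most $2Tn^{-4} \le 2n^{-3}$.
\end{proof}

It remains to infect a rung.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $G$ and $G'$ be independent copies of $G_{n,p}$, coupled so that $G \cup G' \subset G_{n,2p}$, and fix $e_0 \in E(K_n)$. Given a ladder of length $T$ in $G$ starting at $e_0$, the probability that none of its rungs is an edge of $G'$ is at most $(1-p)^T \le n^{-3}$. By Lemma~\ref{lem:ladder}, therefore,
$$\Pr\big( e_0 \notin \cl{G \cup G'}_{K_r} \big) \,\le\, 3n^{-3}.$$
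A union bound over the $\binom{n}{2}$ choices of $e_0$ completes the proof.
\end{proof}

\section{A lower bound from a minimal partition}\label{sec:lower}

We now show that at slightly smaller densities almost all edges stay uninfected.

\begin{prop}\label{prop:lower}
There exists $\eps = \eps(r) > 0$ such that if $p^\lambda n (\log n)^{\lambda - 1} \le \eps$, then with high probability $\cl{G_{n,p}}_{K_r}$ has $o(n^2)$ edges.
\end{prop}

The plan is to split the edges of $G_{n,p}$ into small dense pieces, and to replace each piece by a clique on the same vertices. If the resulting graph were not closed, then a few of the pieces could be merged. This is in the spirit of the Clique Process used for $K_4$ in~\cite[Section~4]{BBM}. The difference is that our pieces need not infect their cliques, so that all we have to know about a piece is its numbers of vertices and edges.

\subsection{Dense graphs}

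The density that we ask for is that of the witness sets in~\cite{BBM}.

\begin{defn}
A graph $F$ with $v(F) \ge 2$ is \emph{dense} if $e(F) \ge \lambda\big( v(F) - 2 \big) + 1$. We say that $F$ \emph{covers} a pair $xy$ if $x,y \in V(F)$.
\end{defn}

A single edge is dense. Since $\binom{a}{2} - 1 = \frac{a+1}{2}(a-2)$ and $\lambda \ge r/2$, we have
\begin{equation}\label{eq:bal}
\binom{a}{2} \le \lambda(a-2) + 1 \ \text{ for } 2 \le a \le r-1, \quad \text{ while } \quad \binom{r}{2} - 1 = \lambda(r-2) + 1.
\end{equation}
These relations allow dense graphs to be merged, as in the proof of~\cite[Lemma~12]{BK}.

\begin{lemma}\label{lem:merge}
Let $K$ be a set of $r$ vertices, and let $F_1,\ldots,F_m$ be edge-disjoint dense graphs, each with between $2$ and $r-1$ vertices in $K$. If together they cover all but at most one of the pairs in $K$, then $F = F_1 \cup \dots \cup F_m$ is dense.
\end{lemma}

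\begin{proof}
Put $a_i = |V(F_i) \cap K|$. By~\eqref{eq:bal},
$$e(F_i) \,\ge\, \lambda \big( v(F_i) - a_i \big) + \lambda(a_i - 2) + 1 \,\ge\, \lambda \, |V(F_i) \setminus K| + \binom{a_i}{2}.$$
Summing over $i$, and using~\eqref{eq:bal} again, we obtain
$$e(F) \,\ge\, \lambda \, |V(F) \setminus K| + \binom{r}{2} - 1 \,\ge\, \lambda \big( v(F) - r \big) + \lambda(r-2) + 1,$$
so $F$ is dense.
\end{proof}

The next lemma is the main step. Its hypothesis, which excludes a single range of sizes, is of the type introduced by Aizenman and Lebowitz~\cite{AL}.

\begin{lemma}\label{lem:closed}
Let $L \ge 2$, and suppose that $G \subset K_n$ has no dense subgraph $F$ with $L < v(F) \le r^2 L$. Then $\cl{G}_{K_r}$ has at most $L^2 e(G)$ edges.
\end{lemma}

\begin{proof}
Partition the edges of $G$ into as few dense subgraphs as possible, subject to each having at most $L$ vertices. Such a partition exists, and has at most $e(G)$ parts, because single edges are dense. Let $G^*$ be the graph of all pairs covered by some part. Then $G \subset G^*$ and $e(G^*) \le L^2 e(G)$, so it suffices to prove that $G^*$ is closed.

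Suppose instead that $K$ is a set of $r$ vertices in which $xy$ is the only pair missing from $G^*$. For each other pair in $K$ choose a part that covers it, and let $F_1,\ldots,F_m$ be the distinct parts chosen. None of them contains both $x$ and $y$. It follows that each has between $2$ and $r - 1$ vertices in $K$, and that $m \ge 2$. By Lemma~\ref{lem:merge} their union $F$ is dense. Moreover $v(F) \le mL \le r^2 L$, so our hypothesis forces $v(F) \le L$. Replacing $F_1,\ldots,F_m$ by $F$ gives a partition with fewer parts, a contradiction.
\end{proof}

\subsection{The first moment}

A routine count, like those in~\cite{BBM,BK}, shows that $G_{n,p}$ satisfies the hypothesis of Lemma~\ref{lem:closed}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take $\eps = (2r^2)^{-\lambda}/30$ and $L = \log n$. Let $L < v \le r^2 L$, and put $m = \lceil \lambda(v-2) + 1 \rceil$; note that $m \ge v$ and $2vp \le 1$. Using $\binom{a}{b} \le (3a/b)^b$, the probability that $G_{n,p}$ has a dense subgraph on $v$ vertices is at most
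$$\binom{n}{v} \binom{\binom{v}{2}}{m} p^m \,\le\, \Big( \frac{3n}{v} \Big)^{v} (2vp)^{\lambda(v-2)} \,\le\, n^2 \Big( 3 \cdot 2^\lambda p^\lambda n v^{\lambda - 1} \Big)^{v-2} \,\le\, n^2 \, 10^{-(v-2)}.$$
As $\log 10 > 2$, the sum of these bounds over $v > \log n$ is $o(1)$. Also, by Markov's inequality, $e(G_{n,p}) \le pn^2 \log n$ with high probability. Lemma~\ref{lem:closed} now shows that, with high probability, $\cl{G_{n,p}}_{K_r}$ has at most $pn^2 (\log n)^3 = o(n^2)$ edges.
\end{proof}

Putting the two propositions together gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The probability of percolation is increasing in $p$, so Propositions~\ref{prop:upper} and~\ref{prop:lower} imply that, for large $n$,
$$\frac{1}{\log n} \Big( \frac{\eps \log n}{n} \Big)^{1/\lambda} \,\le\, p_c(n,K_r) \,\le\, 2 \Big( \frac{100 r^2 \log n}{n} \Big)^{1/\lambda}.$$
Since $\lambda \ge 2$, both bounds in the theorem follow, and we may take $c = 1$.
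\end{proof}

\section{Other graphs, and a problem}\label{sec:other}

The argument of Section~\ref{sec:upper} is specific to cliques, in that it looks for the next rung inside a common neighbourhood; the upper bound of~\cite{BBM} applies to a wider class of graphs. Our lower bound, however, extends to that whole class. Let $H$ have $r \ge 4$ vertices, and now write $\lambda = (e(H) - 2)/(r - 2)$. Following~\cite{BBM}, call $H$ \emph{balanced} if $\lambda \ge 2$ and every proper subgraph $F$ with $v(F) \ge 3$ has at most $\lambda(v(F) - 2) + 1$ edges. We recover the following case of~\cite[Theorem~4]{BK}.

\begin{prop}
If $H$ is balanced, then $p_c(n,H) = \Omega\big( n^{-1/\lambda} (\log n)^{1/\lambda - 1} \big)$.
\end{prop}

\begin{proof}
Repeat Section~\ref{sec:lower}, with $K$ the vertex set of a copy of $H$, and with the edges of that copy in place of the pairs in $K$. In Lemma~\ref{lem:merge}, replace $\binom{a_i}{2}$ by the number of these edges that $F_i$ covers, and $\binom{r}{2}$ by $e(H)$; then~\eqref{eq:bal} holds by the definitions of balance and of $\lambda$. In Lemma~\ref{lem:closed} we still have $m \ge 2$, since $x$ and $y$ each lie in an edge of the copy other than $xy$. Indeed, deleting a vertex of $H$ leaves at most $\lambda(r-3) + 1 = e(H) - \lambda - 1$ edges, so every degree is at least $3$. The first moment calculation is unchanged.
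\end{proof}

For $K_4$, Proposition~\ref{prop:lower} gives $p_c(n,K_4) = \Omega\big( (n\log n)^{-1/2} \big)$, which is the correct order of magnitude. For $r \ge 5$ the logarithmic factor is not needed~\cite{BKKP}, but the proof of this requires a detailed study of the structure of witness sets.

\begin{prob}
Can Lemma~\ref{lem:closed} be refined to give a short proof that $p_c(n,K_r) = \Omega\big( n^{-1/\lambda(r)} \big)$ for every $r \ge 5$?
\end{prob}

\end{document}
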